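\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\Sph{{\mathbb S}^{d-1}}
\def\BB{\mathcal B}
\def\HH{\mathcal H}
\def\LL{\Lambda}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}
\def\Re{\operatorname{Re}}
\def\supp{\operatorname{supp}}

\title[Aronson--B\'enilan estimate with fractional pressure]{A sharp Aronson--B\'enilan estimate for porous medium flow with fractional pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the porous medium equation with fractional pressure, $\partial_t\rho=\dv(\rho\nabla p)$ with $p=(-\Delta)^{-s}\rho$ and $0<s<1$. We prove the Aronson--B\'enilan estimate $\Delta p\geq -d/((d+2-2s)t)$ for every $s$ when $d=1$, and for $s\leq 1/(2+\lceil d/2\rceil)$ when $d\geq2$. The constant is optimal, and it yields the best constant in the $L^1$--$L^\infty$ smoothing effect. We also show that the maximum principle behind the estimate is false when $s(d+4-2s)>4$, so that its range of validity has size of order $1/d$. The proof is a nonlocal maximum principle for a one-sided modulus of continuity of the velocity.
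\end{abstract}

\subjclass[2020]{35R11, 35K65, 35B45, 35B50}
\keywords{Porous medium equation, fractional pressure, Aronson--B\'enilan estimate, nonlocal maximum principle, Barenblatt profile.}

\maketitle

\section{Introduction}\label{sec:intro}

The porous medium equation with fractional pressure is the active scalar equation
\begin{equation}\label{eq:PME}
\partial_t\rho+\dv(\rho u)=0,\qquad u=-\nabla p,\qquad p=(-\Delta)^{-s}\rho,
\end{equation}
for a density $\rho\geq0$ on $\RR^d$, where $0<s<1$. It was introduced by Caffarelli and V\'azquez \cite{CV1}. In one dimension it is a model for dislocations, studied by Biler, Karch and Monneau \cite{BKM}. It is also the mean field equation for particles with Riesz repulsion \cite{Se}. We write $\alpha=2-2s$ and $\LL=(-\Delta)^{1/2}$, so that
\[
\dv u=-\Delta p=\LL^\alpha\rho .
\]

For $s=0$, equation \eqref{eq:PME} is the classical porous medium equation. Its theory rests largely on the one-sided bound
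\begin{equation}\label{eq:ABclassical}
\Delta p\geq-\frac{d}{(d+2)t}
\end{equation}
of Aronson and B\'enilan \cite{AB}, which does not depend on the initial datum; see \cite{V}. At the other endpoint $s=1$ one has the analogous bound $-\Delta p=\rho\leq 1/t$, see \cite{LZ,SV}. In both cases $\Delta p$ satisfies a local differential inequality, and the bound follows from the usual maximum principle.

For $0<s<1$ the theory has been built with other tools. Weak solutions and finite speed of propagation were obtained in \cite{CV1}. Self-similar solutions were found in \cite{BKM,CV2,BIK}. Caffarelli, Soria and V\'azquez \cite{CSV} proved boundedness and H\"older continuity by De Giorgi's method (see \cite{CV3} for $s=1/2$). Biler, Imbert and Karch \cite{BIK} derived the decay of $L^q$ norms from functional inequalities. Local classical solutions were constructed by Choi and Jeong \cite{CJ}. More is known on the line, where the primitive of $\rho$ obeys a comparison principle \cite{BKM} and the energy is displacement convex \cite{CHSV}. The density itself does not obey a comparison principle in general \cite{CV1}.

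It is natural to ask whether \eqref{eq:ABclassical} has a counterpart for $0<s<1$. The obstacle is that the equation for $\Delta p$ is then nonlocal and quadratic, and its right side has no apparent sign. For $d=1$ and $s=1/2$, the equation reduces to the complex Burgers equation \cite{Bi,CC}, and the question can be approached through explicit formulas. Apart from this integrable case, we know of no earlier estimate of Aronson--B\'enilan type for \eqref{eq:PME}, with any constant. The closest result that we know is the Li--Yau inequality of Weber and Zacher \cite{WZ} for the fractional heat equation, whose proof uses linearity.

In this paper we show that the answer depends on $s$ and $d$. The estimate holds, with the optimal constant, for all $s$ on the line and for an explicit range of $s$ in every dimension. For $d\geq3$ and larger $s$ the maximum principle for $-\Delta p$ fails, although it holds at both endpoints $s=0$ and $s=1$.

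Our method is a maximum principle for $-\Delta p$, with a first-contact argument as in the nonlocal maximum principle of Kiselev, Nazarov and Volberg \cite{KNV}, in the form developed by Kiselev \cite{K} and by Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV}. In \cite{K,DKSV} one looks at the first time when the solution touches a modulus of continuity. The amount by which the solution stays below the modulus at all other points gives a positive integral, and this integral pays for the part of the nonlocal drift that has no sign. A similar positive integral appears in Lemma~\ref{lemma:D}, and our bound can be phrased as a one-sided modulus for the velocity. Moduli for the density were used by Do, Kiselev, Ryzhik and Tan \cite{DKRT} to prove regularity of positive periodic solutions on the line.

Two new difficulties appear. The dissipation degenerates where $\rho$ vanishes, and the inequality that we need is an equality at every interior point of every Barenblatt profile, so no constant may be lost. We therefore expand around the Barenblatt profile that is tangent to $\rho$ at the touching point. The linear terms of the expansion have the correct sign by a Kelvin transform argument. The quadratic term is diagonalized by spherical harmonics and the Mellin transform, a device familiar from Hardy--Rellich inequalities \cite{Y} and from weighted positivity of the fractional Laplacian \cite{E}.

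Section~\ref{sec:MOC} describes the breakthrough scenario and the linear terms. The estimate is proved in Section~\ref{sec:AB}, and it is extended to weak solutions in Section~\ref{sec:weak}. Section~\ref{sec:fail} contains the counterexample. The Kelvin transform computation is in Appendix~\ref{app:D}.

\subsection{Smooth and weak solutions}
We allow an artificial viscosity $\eps\geq0$, and consider
\begin{equation}\label{eq:visc}
\partial_t\rho+\dv(\rho u)=\eps\Delta\rho,\qquad u=-\nabla(-\Delta)^{-s}\rho .
\end{equation}
Let $X=L^1\cap\bigcap_kH^k(\RR^d)$. The symbol $\xi|\xi|^{-2s}$ is locally integrable, so for $\rho\in X$ the velocity and all its derivatives are bounded. A \emph{smooth solution} is a nonnegative solution that belongs to $C([0,T);L^1)$ and to $C^1([0,T);H^k)$ for all $k$. A \emph{weak solution} of \eqref{eq:PME} is a nonnegative distributional solution, bounded in $L^1\cap L^\infty$, with $u\in L^1_{loc}(\RR^d\times[0,\infty))$.

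When $d>2s$ we have $p=W*\rho$, where $W$ is a positive multiple of $|y|^{2s-d}$. We also recall that
\begin{equation}\label{eq:frac}
\LL^\alpha f(x)=c_{d,\alpha}\,P.V.\int_{\RR^d}\frac{f(x)-f(x+y)}{|y|^{d+\alpha}}\,dy,\qquad c_{d,\alpha}>0 .
\end{equation}

\subsection{Barenblatt profiles}
By Getoor's formula \cite{G}, the function $\LL^\alpha(R^2-|y|^2)_+^{\alpha/2}$ equals a constant $K=K(d,\alpha)>0$ in the ball $|y|<R$. For $a,R>0$ and $y_0\in\RR^d$ we call
\begin{equation}\label{eq:profile}
\rho_*(y)=\frac aK\,\big(R^2-|y-y_0|^2\big)_+^{\alpha/2}
\end{equation}
a \emph{Barenblatt profile}. It satisfies $\LL^\alpha\rho_*=a$ in $B_R(y_0)$. The self-similar solution $U_M(y,t)$ of mass $M$ is given by \eqref{eq:profile} with $y_0=0$, with $a=d/((d+\alpha)t)$, and with $R$ determined by the mass \cite{BIK}.

\subsection{Main results}
Our positive results hold under the assumption
\begin{equation}\label{eq:range}
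d=1\ \text{ and }\ 0<s<1,\qquad\text{or}\qquad d\geq2\ \text{ and }\ 0<s\leq s_d:=\frac1{2+\lceil d/2\rceil}.
\end{equation}
Thus $s_2=1/3$ and $s_3=s_4=1/4$.

\begin{theorem}[\bf Aronson--B\'enilan estimate]\label{thm:AB}
Assume \eqref{eq:range}. Let $\rho\not\equiv0$ be a smooth solution of \eqref{eq:visc} with $\eps\geq0$, and let $a_0=\max\LL^\alpha\rho(\cdot,0)$. Then
\begin{equation}\label{eq:AB}
-\Delta p=\LL^\alpha\rho\leq\frac{a_0}{1+(1+\alpha/d)\,a_0t}\leq\frac{d}{(d+\alpha)\,t}.
\end{equation}
\end{theorem}

In particular, when $\eps=0$ the quantity $t^{d/(d+\alpha)}\rho$ is nondecreasing along particle trajectories. Since \eqref{eq:AB} is uniform in $\eps$, it passes to global weak solutions.

\begin{theorem}[\bf Weak solutions and the sharp smoothing effect]\label{thm:weak}
Assume \eqref{eq:range}, and let $0\leq\rho_0\in L^1\cap L^\infty$ have mass $M>0$. Let $\rho^\eps$ solve \eqref{eq:visc}, with datum $\rho_0$ mollified at scale $\eps$. Then every sequence $\eps\to0$ has a subsequence along which $\rho^\eps$ converges to a global weak solution of \eqref{eq:PME} with datum $\rho_0$. For all $t>0$, every such limit satisfies
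\begin{equation}\label{eq:weak}
\LL^\alpha\rho(\cdot,t)\leq\frac{d}{(d+\alpha)t}\quad\text{in }\mathcal D'(\RR^d),\qquad\quad\|\rho(\cdot,t)\|_{L^\infty}\leq U_M(0,t).
\end{equation}
\end{theorem}

The solution $U_M$ gives equality in the first bound inside its support, and equality in the second. The rate $M^{\alpha/(d+\alpha)}t^{-d/(d+\alpha)}$ in the second bound is due to \cite{CSV,BIK}; the optimal constant is the new part.

The next result shows that a restriction on $s$ is needed in Theorem~\ref{thm:AB}.

\begin{theorem}[\bf Failure of the maximum principle]\label{thm:fail}
Assume that $0<s<1$ and
\begin{equation}\label{eq:bad}
s\,(d+4-2s)>4 .
\end{equation}
Then for every $C>0$ there is a nonnegative $\rho_0\in C_c^\infty(\RR^d)$ such that $\max\LL^\alpha\rho_0=\LL^\alpha\rho_0(0)=1$, and such that every smooth solution of \eqref{eq:visc} with this datum and any $\eps\geq0$ satisfies
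\[
\partial_t\LL^\alpha\rho(0,0)>C .
\]
\end{theorem}

Condition \eqref{eq:bad} forces $d\geq3$. It holds whenever $s\geq4/(d+2)$, while $s_d\sim2/d$ for large $d$.

\begin{remark}[\bf What remains open]
We do not decide the case when $d\geq2$ and neither \eqref{eq:range} nor \eqref{eq:bad} holds. This includes $d=2$ with $s>1/3$. Also, Theorem~\ref{thm:fail} rules out the first inequality in \eqref{eq:AB}, with any constant in place of $1+\alpha/d$. It does not by itself rule out a bound $C/t$ obtained without a maximum principle.
\end{remark}

\section{One-sided moduli of continuity}\label{sec:MOC}

\begin{definition}[\bf One-sided modulus]
A vector field $u$ \emph{obeys the one-sided modulus} $\omega$ if
\[
\frac1{|\Sph|}\int_{\Sph}\big(u(x+re)-u(x)\big)\cdot e\,de\leq\omega(r)\qquad\text{for all }x\in\RR^d,\ r>0 .
\]
\end{definition}

The left side is $r/d$ times the mean of $\dv u$ over $B_r(x)$. We use the family $\omega_b(r)=br/d$ with $b>0$. A smooth velocity obeys $\omega_b$ if and only if $\LL^\alpha\rho\leq b$. On the line this means that $u(y)-u(x)\leq b(y-x)$ for all $x<y$.

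\begin{lemma}[\bf Breakthrough scenario]\label{lemma:break}
Let $\rho$ be a smooth solution, and let $b(t)>0$ be a $C^1$ function with $\max\LL^\alpha\rho(\cdot,0)<b(0)$. If $u(\cdot,t)$ does not obey $\omega_{b(t)}$ at some time, then there are $t_1>0$ and $x_1$ such that
\[
\LL^\alpha\rho(x_1,t_1)=\max\LL^\alpha\rho(\cdot,t_1)=b(t_1),\qquad\partial_t\LL^\alpha\rho(x_1,t_1)\geq b'(t_1).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:break}]
The function $\LL^\alpha\rho$ is $C^1$ in time with values in the continuous functions that vanish at infinity. Let $t_1$ be the first time at which its supremum equals $b$. This supremum is positive, and hence attained.
\end{proof}

We freeze time and move $x_1$ to the origin. We are thus led to densities satisfying
\begin{equation}\label{eq:touch}
0\leq\rho\in X,\qquad a:=\LL^\alpha\rho(0)=\max\LL^\alpha\rho>0 .
\end{equation}
For such $\rho$ we define the \emph{reduced pressure} $P$ by
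\begin{equation}\label{eq:P}
\nabla P(y)=\frac ad\,y-\big(u(y)-u(0)\big),\qquad P(0)=0 .
\end{equation}
It is smooth, and
\begin{equation}\label{eq:Pprop}
\Delta P=a-\LL^\alpha\rho\geq0,\qquad P(0)=0,\quad\nabla P(0)=0,\quad\Delta P(0)=0 .
\end{equation}
Thus $\Delta P$ measures how far the velocity stays below the modulus $\omega_a$. We set
\[
m=d+\alpha+2=d+4-2s,\qquad\BB(f,Q)=\lim_{r\to0}\int_{|y|>r}f(y)\,\frac{y\cdot\nabla Q(y)}{|y|^{m}}\,dy .
\]

\begin{lemma}[\bf Rate of change at a touching point]\label{lemma:rate}
Let $d\geq1$ and $0<s<1$. If \eqref{eq:touch} holds, then
\begin{equation}\label{eq:rate}
-\LL^\alpha\dv(\rho u)(0)=-\Big(1+\frac\alpha d\Big)a^2-(d+\alpha)\,c_{d,\alpha}\,\BB(\rho,P).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:rate}]
Since $\nabla\LL^\alpha\rho(0)=0$, we may replace $u$ on the left by $v=u-u(0)$. Let $V=\rho v-\rho(0)ay/d$. Then $\dv V=\dv(\rho v)-\dv(\rho v)(0)$, and \eqref{eq:frac} gives
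\[
-\LL^\alpha\dv(\rho v)(0)=c_{d,\alpha}\lim_{r\to0}\int_{|y|>r}\frac{\dv V}{|y|^{d+\alpha}}\,dy
=(d+\alpha)c_{d,\alpha}\lim_{r\to0}\int_{|y|>r}\frac{y\cdot V}{|y|^{m}}\,dy .
\]
Indeed, the boundary term on $|y|=r$ has size $r^{-d-\alpha}|\int_{B_r}\dv V|=O(r^{2-\alpha})$, because $\dv V$ is smooth and vanishes at the origin. There is no term at infinity, because $V=O(|y|)$. By \eqref{eq:P},
\[
y\cdot V=\frac ad\big(\rho(y)-\rho(0)\big)|y|^2-\rho(y)\,y\cdot\nabla P(y).
\]
By \eqref{eq:frac}, the first term contributes $-(d+\alpha)a^2/d$. This proves \eqref{eq:rate}.
\end{proof}

Our goal is to show that $\BB(\rho,P)\geq0$. When $d\geq2$, the function $y\cdot\nabla P$ has nonnegative spherical means, but it changes sign in general. The next lemma says that it still has the right sign when tested against a Barenblatt profile, centered at the origin or not.

\begin{lemma}[\bf Dissipation control]\label{lemma:D}
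Let $d\geq2$ and $0<s<1$, and let $\rho_*$ be given by \eqref{eq:profile} with $|y_0|<R$. Let $P$ be smooth and subharmonic near $\overline{B_R(y_0)}$, with $P(0)=0$, $\nabla P(0)=0$ and $\Delta P(0)=0$. Then
\[
\BB(\rho_*,P)\geq0,
\]
with equality if $P$ is harmonic in $B_R(y_0)$.
\end{lemma}

The proof, given in Appendix~\ref{app:D}, writes $\BB(\rho_*,P)$ as the integral of $\Delta P$ against a nonnegative weight. We also need the reduced pressure of the profile itself.

\begin{lemma}[\bf Pressure of a Barenblatt profile]\label{lemma:Pstar}
Let $\rho_*$ be as in Lemma~\ref{lemma:D}, let $p_*=W*\rho_*$, and set
\[
P_*(y)=p_*(y)-p_*(0)-y\cdot\nabla p_*(0)+\frac a{2d}|y|^2 .
\]
Then $P_*$ vanishes on $B_R(y_0)$ and is a nondecreasing function of $|y-y_0|$. Moreover $y\cdot\nabla P_*\geq0$ on $\RR^d$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:Pstar}]
Since $\rho_*\in C^{1-s}$ has compact support, $p_*\in C^{1+s}$. The function $p_*+a|y-y_0|^2/(2d)$ is radial about $y_0$ and harmonic in the ball, so it is constant there. It differs from $P_*$ by an affine function. Since $P_*$ and $\nabla P_*$ vanish at the origin, which lies in the ball, this affine function is constant and $P_*=0$ in the ball.

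Outside the closed ball $\Delta P_*=a-\LL^\alpha\rho_*>0$ by \eqref{eq:frac}. Hence $P_*$ is nondecreasing in $r=|y-y_0|$. Finally, $y\cdot(y-y_0)\geq r(r-|y_0|)>0$ for $r\geq R$.
\end{proof}

\section{The Aronson--B\'enilan estimate}\label{sec:AB}

In this section we prove Theorem~\ref{thm:AB}. It follows from a static inequality.

\begin{proposition}[\bf Sign of the nonlocal term]\label{prop:sign}
Under assumptions \eqref{eq:range} and \eqref{eq:touch} we have $\BB(\rho,P)\geq0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
We have $a_0>0$, since $\LL^\alpha\rho(\cdot,0)$ is positive where $\rho(\cdot,0)$ is maximal. Take $b_0>a_0$ and $0<\kappa<1+\alpha/d$, and let $b(t)=b_0/(1+\kappa b_0t)$. Suppose that the velocity violates $\omega_{b(t)}$ at some time. At the point given by Lemma~\ref{lemma:break} we have $\Delta\LL^\alpha\rho\leq0$. Lemma~\ref{lemma:rate} and Proposition~\ref{prop:sign} then yield
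\[
-\kappa b^2=b'\leq\partial_t\LL^\alpha\rho\leq-\Big(1+\frac\alpha d\Big)b^2,
\]
which is impossible. Letting $b_0\to a_0$ and $\kappa\to1+\alpha/d$ we obtain \eqref{eq:AB}.
\end{proof}

\subsection{The case $d=1$}
By \eqref{eq:Pprop}, $P$ is convex and $P'(0)=0$. Hence $yP'(y)\geq0$, and the integrand of $\BB(\rho,P)$ is nonnegative.

\subsection{The case $d\geq2$: expansion around a tangent profile}
Since $\rho\geq0$ and $\LL^\alpha\rho(0)>0$, formula \eqref{eq:frac} shows that $\rho(0)>0$. Define $A>0$, $y_0$ and $R$ by
\[
\frac aKA^{\alpha/2}=\rho(0),\qquad\frac{\alpha\,y_0}{A}=\frac{\nabla\rho(0)}{\rho(0)},\qquad R^2=A+|y_0|^2 .
\]
Then $|y_0|<R$, and the profile \eqref{eq:profile} satisfies $\rho_*(0)=\rho(0)$ and $\nabla\rho_*(0)=\nabla\rho(0)$. Since $P_*=0$ on the support of $\rho_*$, we have $\BB(\rho_*,P_*)=0$. Therefore
\begin{equation}\label{eq:split}
\BB(\rho,P)=\BB(\rho_*,P)+\BB(\rho,P_*)+\BB(\rho-\rho_*,P-P_*).
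\end{equation}
The first term is nonnegative by \eqref{eq:Pprop} and Lemma~\ref{lemma:D}. The second is nonnegative by Lemma~\ref{lemma:Pstar}, because $\rho\geq0$. For the third term we have the following lemma, which is the only place where $s$ is restricted.

\begin{lemma}[\bf Positivity of the quadratic remainder]\label{lemma:quad}
Let $d\geq2$ and $0<s\leq s_d$. Let $f\in L^1\cap L^\infty\cap H^1_{loc}$ be real, with $\nabla f$ bounded outside a compact set. Assume that $q=W*f$ is $C^1$ with bounded gradient, that $f$ and $q$ are $C^2$ near the origin, and that $f(0)=0$ and $\nabla f(0)=0$. Then
\[
\BB(f,Q)\geq0,\qquad\text{where}\quad Q(y)=q(y)-q(0)-y\cdot\nabla q(0).
\]
\end{lemma}

The lemma applies to $f=\rho-\rho_*$. Indeed, $\nabla\rho_*$ blows up like the distance to $\partial B_R(y_0)$ to the power $-s$, and $s<1/2$, so $\rho_*\in H^1$. The terms $a|y|^2/(2d)$ in $P$ and $P_*$ cancel, so $Q=P-P_*$. Proposition~\ref{prop:sign} is thus reduced to Lemma~\ref{lemma:quad}.

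\subsection{The symbol of the remainder}
For an integer $l\geq0$ let
\begin{equation}\label{eq:lambda}
\lambda_l(z)=4^{-s}\,\frac{\Gamma\big(\frac{l-z}2\big)}{\Gamma\big(\frac{l-z}2+s\big)}\;\frac{\Gamma\big(\frac{l+z+d}2-s\big)}{\Gamma\big(\frac{l+z+d}2\big)} .
\end{equation}

\begin{lemma}[\bf Sign of the symbol]\label{lemma:symbol}
Let $d\geq2$ and $0<s\leq s_d$. For each $l$ we can write
\begin{equation}\label{eq:pole}
z\lambda_l(z)=\frac{c_l}{2-z}+k_l(z),
\end{equation}
where $c_l\geq0$, the function $k_l$ is holomorphic and $O(|z|)$ in the strip $|\Re z-2|\leq1/2$, and $\Re k_l\geq0$ on the line $\Re z=2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:symbol}]
The only possible pole in the strip is $z=2$, and it occurs for $l=0$ and $l=2$. For $l=2$, the first quotient in \eqref{eq:lambda} behaves like $2/((2-z)\Gamma(s))$. For $l=0$, it behaves like $-2/((2-z)\Gamma(s-1))$, and $\Gamma(s-1)<0$. So $c_l\geq0$ in all cases. The growth bound follows from Stirling's formula.

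On the line $\Re z=2$ the term $c_l/(2-z)$ is purely imaginary. By conjugation symmetry and continuity, it remains to show that $\Re(z\lambda_l(z))\geq0$ for $z=2+2i\tau$ with $\tau>0$. Let
\[
F(x)=\frac{\tau}{x^2+\tau^2}=-\frac{d}{dx}\arg(x+i\tau),\qquad\Theta(x)=\sum_{n=0}^\infty\int_{x+n}^{x+n+s}F .
\]
Euler's product gives $\Gamma(w+s)/\Gamma(w)=\lim_n n^s\prod_{j=0}^n\frac{w+j}{w+s+j}$. Hence $\Theta(x)$ is an argument of $\Gamma(x+s+i\tau)/\Gamma(x+i\tau)$. Put
\[
\mu=\frac l2-1,\qquad\nu=\mu+\frac d2+2-s>0 .
\]
Then an argument of $z\lambda_l(z)$ is
\[
\phi=\arctan\tau+\Theta(\mu)-\Theta(\nu).
\]
We claim that $|\phi|\leq\pi/2$. The lower bound holds because $\Theta(\mu)\geq0$ and $\Theta(\nu)\leq\int_0^\infty F=\pi/2$.

For the upper bound let $N=2+\lceil d/2\rceil$, so that $\nu\leq\mu+N$ and $Ns\leq1$. Since $\Theta$ decreases on $[0,\infty)$,
\[
\Theta(\mu)-\Theta(\nu)\leq\Theta(\mu)-\Theta(\mu+N)=\sum_{n=0}^{N-1}\int_{\mu+n}^{\mu+n+s}F .
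\]
At most one of these intervals lies on the negative axis: it is $[-1,-1+s]$ if $l=0$, and $[-\frac12,-\frac12+s]$ if $l=1$. Since $F$ is even, we may reflect it to $[1-s,1]$ or $[\frac12-s,\frac12]$. Because $s\leq1/2$, we then have $N$ non-overlapping intervals in $[0,\infty)$, of total length $Ns\leq1$. As $F$ decreases on $[0,\infty)$, the sum is at most
\[
\int_0^1F=\frac\pi2-\arctan\tau .
\]
Hence $\phi\leq\pi/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:quad}]
The assumptions give
\begin{equation}\label{eq:fQ}
|f(y)|\leq C\min\{|y|^2,1\},\qquad|Q(y)|+|y||\nabla Q(y)|\leq C\min\{|y|^2,|y|\}.
\end{equation}
Fix a real orthonormal basis of spherical harmonics. For an element $Y$ of this basis, let $f_Y(r)$ and $Q_Y(r)$ be the coefficients of $f(r\,\cdot)$ and $Q(r\,\cdot)$. By \eqref{eq:fQ}, the Cauchy--Schwarz inequality on spheres, and dominated convergence,
\[
\BB(f,Q)=\sum_YI_Y(2),\qquad I_Y(\sigma)=\int_0^\infty\big(r^{2s-\sigma}f_Y\big)\big(r^{-\sigma}\,rQ_Y'\big)\,\frac{dr}r .
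\]
Also $I_Y(\sigma)\to I_Y(2)$ as $\sigma\to2$. We fix $Y$, of degree $l$, and show that $I_Y(2)\geq0$.

Consider the operator
\[
Tf(y)=\int_{\RR^d}k(y,x)f(x)\,dx,\qquad k(y,x)=W(y-x)-W(x)+y\cdot\nabla W(x).
\]
For fixed $y\neq0$, the kernel is $O(|x|^{2s-d-1})$ near $x=0$ and $O(|x|^{2s-d-2})$ at infinity. By scaling,
\begin{equation}\label{eq:Tbound}
\int_{\RR^d}|k(y,x)|\,|x|^{\sigma-2s}\,dx=C_\sigma|y|^\sigma<\infty\qquad\text{for }1<\sigma<2 .
\end{equation}
Thus $Tf=O(|y|^\sigma)$. Since $Tf-q$ is affine, we conclude that $Tf=Q$.

By rotation invariance and scaling, $T$ maps $|y|^{z-2s}Y(y/|y|)$ to a multiple of $|y|^zY(y/|y|)$ when $1<\Re z<2$. Away from $\xi=0$, the operator $T$ multiplies Fourier transforms by $|\xi|^{-2s}$, because the last two terms of $k$ are polynomials in $y$. Also away from $\xi=0$, the Fourier transform of $|y|^zY$ is
\[
i^{-l}\,\pi^{d/2}\,2^{z+d}\;\frac{\Gamma\big(\frac{l+z+d}2\big)}{\Gamma\big(\frac{l-z}2\big)}\;|\xi|^{-z-d}\,Y(\xi/|\xi|),
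\]
by \cite[Chapter IV]{SW} and analytic continuation in $z$. Hence the multiple is $\lambda_l(z)$.

It follows that $Q_Y$ is a multiplicative convolution of $r^{2s}f_Y$ with a kernel whose Mellin transform is $\lambda_l$. This transform converges absolutely for $1<\Re z<2$ by \eqref{eq:Tbound}. In that strip we therefore have
\[
\int_0^\infty r^{-z}\,rQ_Y'\,\frac{dr}r=z\lambda_l(z)\widehat f(z),\qquad\text{where}\quad\widehat f(z)=\int_0^\infty r^{2s-z}f_Y\,\frac{dr}r .
\]
Let $\sigma<2$ be close to $2$, and write $z=\sigma+i\tau$. Then $\Re(c_l/(2-z))\geq0$. Parseval's identity and \eqref{eq:pole} give
\begin{equation}\label{eq:Parseval}
I_Y(\sigma)=\frac1{2\pi}\int_\RR\Re\big(z\lambda_l(z)\big)|\widehat f(z)|^2d\tau\geq\frac1{2\pi}\int_\RR\Re k_l(z)\,|\widehat f(z)|^2d\tau .
\end{equation}

As a function of $\log r$, the function $r^{2s-\sigma}f_Y$ belongs to $H^1(\RR)$ and depends continuously on $\sigma\in(1+2s,2]$. Here we use $f\in H^1_{loc}$, the bound $|\nabla f|\leq C|y|$ near the origin, and the boundedness of $\nabla f$ at infinity. So $\widehat f(\sigma+i\,\cdot)$ converges in $L^2((1+\tau^2)d\tau)$ as $\sigma\uparrow2$. We may pass to the limit in \eqref{eq:Parseval}, and Lemma~\ref{lemma:symbol} yields $I_Y(2)\geq0$.
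\end{proof}

\section{Weak solutions and the sharp smoothing effect}\label{sec:weak}

In this section we prove Theorem~\ref{thm:weak}. Viscous approximations of \eqref{eq:PME} were also used in \cite{CV1,BIK}. We give the short argument that we need. Let $\Delta_j$ and $S_j$ denote the Littlewood--Paley projections.

\begin{proposition}[\bf Global viscous solutions]\label{prop:visc}
Let $\eps>0$ and $0\leq\rho_0\in X$. Then \eqref{eq:visc} has a global smooth solution. Its mass is constant and its maximum does not increase.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:visc}]
Fix $\gamma$ with $\max\{\alpha-1,0\}<\gamma<1$. For $j\geq0$ we have
\[
\|S_ju\|_{L^\infty}\leq C2^{j\gamma}\|\rho\|_{L^1\cap L^\infty},\qquad\|\Delta_ju\|_{L^2}\leq C2^{j\gamma}\|\Delta_j\rho\|_{L^2}.
\]
The paraproduct decomposition then gives, for $k>0$,
\begin{equation}\label{eq:tame}
\|\rho u\|_{H^k}\leq C\|\rho\|_{L^1\cap L^\infty}\|\rho\|_{H^{k+\gamma}} .
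\end{equation}
In the same way, the flux is a bounded quadratic map from $L^1\cap H^k$ to $L^1\cap H^{k-\gamma}$ when $k>d/2+1$. Since $1+\gamma<2$, Duhamel's formula and the contraction principle give a local solution.

For given $u$, equation \eqref{eq:visc} is linear and parabolic with bounded smooth coefficients. So it preserves sign and mass. At a maximum of $\rho$ we have $\partial_t\rho\leq-\rho\LL^\alpha\rho\leq0$. By \eqref{eq:tame} and interpolation,
\[
\frac d{dt}\|\rho\|_{H^k}^2+2\eps\|\nabla\rho\|_{H^k}^2\leq C\|\rho\|_{H^{k+\gamma}}\|\nabla\rho\|_{H^k}\leq\eps\|\nabla\rho\|_{H^k}^2+C_\eps\|\rho\|_{H^k}^2 .
\]
Hence all Sobolev norms stay finite.
\end{proof}

\begin{lemma}[\bf Barenblatt profiles are the highest]\label{lemma:high}
Let $0\leq\rho\in X$ satisfy $\LL^\alpha\rho\leq a$. Let $\rho_*$ be a profile \eqref{eq:profile} with this $a$ and with the same mass as $\rho$. Then $\max\rho\leq\max\rho_*$.
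\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:high}]
We may assume that both maxima are at the origin. The function $v=\rho-\rho_*$ has zero integral. It satisfies $\LL^\alpha v\leq0$ in $B_R$, and $v\geq0$ outside $B_R$. The mean value inequality with M.~Riesz's Poisson kernel \cite[Chapter I]{L} states that, for $0<r<R$,
\[
v(0)\leq c\int_{|y|>r}\frac{r^\alpha\,v(y)}{(|y|^2-r^2)^{\alpha/2}|y|^d}\,dy ,
\]
where $c=c(d,\alpha)>0$. We multiply by $r^{d-1}$ and integrate over $(0,R)$, which gives
\[
\frac{R^d}d\,v(0)\leq\int_{\RR^d}v\,w\,dy,\qquad w(y)=c\int_0^{\min\{1,R/|y|\}}\frac{\theta^{d-1+\alpha}}{(1-\theta^2)^{\alpha/2}}\,d\theta .
\]
The weight equals a constant $w_0$ in $B_R$, and it is at most $w_0$ outside, where $v\geq0$. Therefore $\int vw\leq w_0\int v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Theorem~\ref{thm:AB} and Lemma~\ref{lemma:high}, each $\rho^\eps$ satisfies \eqref{eq:weak}. The family is bounded in $L^1\cap L^\infty$. We test the nonnegative function $d/((d+\alpha)t)-\LL^\alpha\rho^\eps$ against translates of a bump function, and obtain
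\[
\sup_x\|\LL^\alpha\rho^\eps(\cdot,t)\|_{L^1(B_1(x))}\leq C(1+t^{-1}).
\]
For $j\geq0$, the block $\Delta_ju^\eps$ is the convolution of $\rho^\eps$ with a kernel of $L^1$ norm $C2^{j(\alpha-1)}$. It is also the convolution of $\LL^\alpha\rho^\eps$ with a kernel of $L^1$ norm $C2^{-j}$. The geometric mean of the two resulting bounds is
\begin{equation}\label{eq:high}
\sup_x\|\Delta_ju^\eps(\cdot,t)\|_{L^1(B_1(x))}\leq C2^{-js}(1+t^{-1})^{1/2}.
\end{equation}
On the other hand, $S_ju^\eps$ is the convolution of $\rho^\eps$ with a continuous kernel that vanishes at infinity.

By the equation, the $\rho^\eps$ are thus equicontinuous from $[0,\infty)$ to $\mathcal D'(\RR^d)$. Along a subsequence, $\rho^\eps(\cdot,t)\to\rho(\cdot,t)$ weakly-$*$ in $L^\infty$ for every $t$. For fixed $j$ and $t$ we then have $S_ju^\eps\to S_ju$, boundedly and locally uniformly. Together with \eqref{eq:high}, this shows that $u^\eps\to u$ in $L^1_{loc}(\RR^d\times[0,\infty))$. So $\rho$ is a weak solution with datum $\rho_0$. Both bounds in \eqref{eq:weak} pass to the limit.
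\end{proof}

\section{Failure of the maximum principle}\label{sec:fail}

In this section we prove Theorem~\ref{thm:fail}. We assume \eqref{eq:bad}, that is, $sm>4$. We will make $\BB(\rho,P)$ negative by wrinkling the edge of a very large Barenblatt profile, near a touching point that lies close to the edge. In the limit the support becomes a half-space, and we treat that case first.

\subsection{A perturbation of the half-space}
Write $y=(y',y_d)$. For $\eta\geq0$, let $\HH_\eta$ be the subspace of $\dot H^{-s}(\RR^d)$ of elements supported in $\{y_d\geq-\eta\}$. It is the closure of $C_c^\infty(\{y_d>-\eta\})$. Given a Schwartz function $h$, let $f_\eta$ be the orthogonal projection of $(-\Delta)^sh$ onto $\HH_\eta$. It is characterized by
\begin{equation}\label{eq:feta}
f_\eta\in\HH_\eta,\qquad W*f_\eta=h\quad\text{in }\{y_d>-\eta\}.
\end{equation}

\begin{lemma}[\bf A negative direction]\label{lemma:neg}
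There are $\eta\in(0,1/2)$ and a real Schwartz function $h$, harmonic in $\{y_d>-1\}$ and $O(|y|^{d+6})$ at the origin, such that
\[
\langle f_\eta,g\rangle<0,\qquad\text{where}\quad g(y)=|y|^{-m}\,y\cdot\nabla h(y).
\]
\end{lemma}

Note that $g$ is $C^1$ and decays rapidly together with its gradient, so $g\in\dot H^s$.

\begin{proof}[Proof of Lemma~\ref{lemma:neg}]
The projections onto the spaces $\HH_\eta$ are conjugate by translations. Hence $f_\eta$ is continuous in $\eta$, and it suffices to find $h$ with $\langle f_0,g\rangle<0$. We look for $h$ in the real vector space of functions
\begin{equation}\label{eq:class}
h(y)=\Re\int_{\RR^{d-1}}e^{i\xi\cdot y'-|\xi|y_d}H(\xi)\,d\xi,\qquad H\in C_c^\infty(\RR^{d-1}\setminus\{0\}).
\end{equation}
These functions are harmonic. They become Schwartz after multiplication by a cutoff in $y_d$ that equals $1$ for $y_d\geq-1$ and vanishes for $y_d\leq-2$. For such $h$ we claim that
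\begin{equation}\label{eq:WH}
f_0=\frac{2^s}{\Gamma(1-s)}\,y_d^{-s}\,\mathbf 1_{\{y_d>0\}}\,|\nabla'|^sh .
\end{equation}
Fix $\xi$, and let $\zeta$ be the variable dual to $y_d$. The Fourier transform of $y_d^{-s}e^{-|\xi|y_d}\mathbf 1_{\{y_d>0\}}$ is $\Gamma(1-s)(|\xi|+i\zeta)^{s-1}$. So the right side of \eqref{eq:WH} lies in $\HH_0$. Multiplication by $(|\xi|^2+\zeta^2)^{-s}$ gives $\Gamma(1-s)(|\xi|+i\zeta)^{-1}(|\xi|-i\zeta)^{-s}$. By the residue theorem, its inverse transform equals $\Gamma(1-s)(2|\xi|)^{-s}e^{-|\xi|y_d}$ for $y_d>0$. This verifies \eqref{eq:feta}.

Take a real $\chi\in C_c^\infty(\RR^{d-1}\setminus\{0\})$, $\chi\not\equiv0$, supported where $sm\,y_1^2>4|y'|^2$. This is possible since $sm>4$. Let $\theta$ be a smooth cutoff supported in $|\xi|\leq1/2$ and equal to $1$ near $0$. For large $k$ put
\[
h_k(y)=\frac{e^{iky_1}}{(2\pi)^{d-1}}\int_{\RR^{d-1}}e^{i\xi\cdot y'-y_d|ke_1+\xi|}\,\theta(\xi/k)\,\widehat\chi(\xi)\,d\xi .
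\]
Let $t=ky_d\geq0$. Expanding the symbol in powers of $\xi/k$ by Taylor's formula, we get
\begin{align}
h_k&=e^{iky_1-t}\Big(\chi+\frac{it}k\,\partial_1\chi\Big)+O(k^{-2}),\notag\\
k^{-s}|\nabla'|^sh_k&=e^{iky_1-t}\Big(\chi+\frac{i(t-s)}k\,\partial_1\chi\Big)+O(k^{-2}),\label{eq:WKB1}\\
y\cdot\nabla h_k&=e^{iky_1-t}\big(iky_1\chi-ty_1\partial_1\chi-t\chi+y'\cdot\nabla'\chi\big)+O(k^{-1}).\label{eq:WKB2}
\end{align}
The errors decay rapidly in $y'$ and $t$, uniformly in $k$. The expansion continues to all orders and may be differentiated, and all its terms are supported over $\supp\chi$. Hence $h_k$, $|\nabla'|^sh_k$ and their derivatives are $O(k^{-\infty})$ near the origin in $\{y_d\geq0\}$.

The map that sends a function \eqref{eq:class} to its Taylor polynomial of degree $d+5$ at $0$ is linear, with finite-dimensional range. Using a fixed right inverse on this range, we correct $\Re h_k$ by a term of size $O(k^{-\infty})$ and obtain a function $h$ of the form \eqref{eq:class} that is $O(|y|^{d+6})$. A neighborhood of the origin then contributes $O(k^{-\infty})$ to $\langle f_0,g\rangle$.

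Elsewhere we multiply the real parts of \eqref{eq:WKB1} and \eqref{eq:WKB2}. The terms that contain $e^{\pm2iky_1}$ are negligible after integration by parts in $y_1$. Up to $O(k^{-1})$, the remaining terms are
\[
\tfrac12e^{-2t}\big(-t\chi^2+\chi\,y'\cdot\nabla'\chi-s\,y_1\chi\,\partial_1\chi\big).
\]
Over $\supp\chi$ we may replace $|y|^{-m}$ by $|y'|^{-m}$, with error $O(t^2k^{-2})$. The mean of $t$ with respect to $t^{-s}e^{-2t}dt$ is $(1-s)/2$. Integration by parts gives
\begin{align*}
\int\frac{\chi\,y'\cdot\nabla'\chi}{|y'|^m}\,dy'&=\frac{m-d+1}2\int\frac{\chi^2}{|y'|^m}\,dy',\\
\int\frac{y_1\chi\,\partial_1\chi}{|y'|^m}\,dy'&=-\frac12\int\Big(1-\frac{m\,y_1^2}{|y'|^2}\Big)\frac{\chi^2}{|y'|^m}\,dy'.
\end{align*}
Since $m-d+2s=4$, we arrive at
\[
\langle f_0,g\rangle=c\,k^{2s-1}\left(\int\Big(4-sm\,\frac{y_1^2}{|y'|^2}\Big)\frac{\chi^2}{|y'|^m}\,dy'+O(k^{-1})\right)
\]
with $c=c(s)>0$. This is negative for large $k$.
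\end{proof}

\subsection{Construction of the density}
We use the following facts about the fractional obstacle problem, due to Silvestre \cite{Si}. Let $\varphi$ be smooth, positive somewhere, and negative outside a compact set. Then there is a unique $p=W*\rho\in\dot H^s$ such that $p\geq\varphi$ and $\rho$ is a nonnegative measure supported in $\{p=\varphi\}$. It is bounded and of class $C^1$. It lies below every bounded continuous $\bar p\geq\max\{\varphi,0\}$ with $(-\Delta)^s\bar p\geq0$. (In \cite{Si} the obstacle has compact support. Since $p>0$, we may cut off $\varphi$ where it is negative without changing the problem.)

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Take $\eta$, $h$ and $g$ from Lemma~\ref{lemma:neg}. For large $R$, let $\rho_*$ be the profile \eqref{eq:profile} with
\[
y_0=(R-\eta)e_d,\qquad a=R^{-\alpha/4}.
\]
The balls $B_R(y_0)$ contain the origin and increase to $\{y_d>-\eta\}$. As $R\to\infty$ we have $a\to0$ and $aR^{\alpha/2}\to\infty$. In particular $\rho_*\to\infty$ locally uniformly in $\{y_d>-\eta\}$.

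Let $\delta(y)$ be the distance from $y$ to the ball. By \eqref{eq:frac}, we have $\Delta P_*\geq caR^{\alpha/2}$ where $0<\delta\leq1$. Integrating in the radial variable, we find that
\begin{equation}\label{eq:Plower}
P_*\geq c\,aR^{\alpha/2}\min\{\delta,1\}^2 .
\end{equation}
Note that $p_*-P_*$ equals a constant minus $a|y-y_0|^2/(2d)$, and that $p_*$ solves the obstacle problem for this function. Let $p=W*\rho$ solve it for
\[
\varphi=p_*-P_*+h,
\]
and put $w=p-\varphi\geq0$.

\smallskip\noindent\emph{The contact set.}
The comparison property gives $p_*\leq p+\|h\|_{L^\infty}$. So $P_*\leq2\|h\|_{L^\infty}$ on $\supp\rho$. By \eqref{eq:Plower},
\begin{equation}\label{eq:supp}
\supp\rho\subset\{y_d\geq-\eta-o(1)\}\qquad\text{as }R\to\infty .
\end{equation}
Next take $\psi\in C_c^\infty(B_{\eta/2})$ with $0\leq\psi\leq1$ and $\psi=1$ near $0$, and let
\[
\bar p=p_*+\|h\|_{L^\infty}-\psi\,\big(\|h\|_{L^\infty}-h\big).
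\]
The function that we subtract is nonnegative, smooth and independent of $R$. Hence $(-\Delta)^s\bar p\geq0$ outside $\supp\psi$, and $(-\Delta)^s\bar p\geq\rho_*-C>0$ on $\supp\psi$ for large $R$. So $\bar p$ is a supersolution. It is nonnegative, since its limit at infinity is. Also $\bar p\geq p_*+h\geq\varphi$, with equality near the origin. Therefore $w=0$ near the origin.

\smallskip\noindent\emph{The modulus is obeyed.}
Off $\supp\rho$ we have $\Delta p=(\Delta W)*\rho>0$. In $\{y_d>-1\}$ we have $\Delta w=\Delta p+a$. There $w$ is continuous and nonnegative, vanishes on $\supp\rho$, and is subharmonic off $\supp\rho$. So it is subharmonic in all of $\{y_d>-1\}$. Together with \eqref{eq:supp}, this shows that
\begin{equation}\label{eq:obey}
\LL^\alpha\rho=-\Delta p\leq a\quad\text{in }\RR^d,\qquad\text{with equality near the origin.}
\end{equation}

\smallskip\noindent\emph{The limit $R\to\infty$.}
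Let $f=\rho-\rho_*$, so that $w=W*f-h+P_*$. Take $f'\in C_c^\infty(\{y_d>-\eta\})$. For large $R$ we have $\rho_*+f'\geq0$ and $\langle f',P_*\rangle=0$. Since $\langle\rho,w\rangle=0$, we get $\langle f'-f,w\rangle\geq0$. Thus
\begin{equation}\label{eq:VI}
\langle f'-f,\,W*f-h\rangle\geq\langle\rho,P_*\rangle\geq0 .
\end{equation}
The choice $f'=0$ shows that $f$ is bounded in $\dot H^{-s}$. By \eqref{eq:supp}, any weak limit $f_\infty$ lies in $\HH_\eta$. By \eqref{eq:VI}, the linear functional $f'\mapsto\langle f',W*f_\infty-h\rangle$ is bounded below, so it vanishes. Hence $f_\infty=f_\eta$ by \eqref{eq:feta}. Lemma~\ref{lemma:D} gives $\langle\rho_*,g\rangle=\BB(\rho_*,h)=0$. We conclude that
\begin{equation}\label{eq:limit}
\langle\rho,g\rangle\to\langle f_\eta,g\rangle=:-2\beta<0\qquad\text{as }R\to\infty .
\end{equation}

\smallskip\noindent\emph{Smoothing.}
Fix a large $R$, and let a subscript $\sigma$ denote convolution with a radial mollifier of small radius $\sigma$. By \eqref{eq:obey}, $\rho_\sigma\in C_c^\infty$ satisfies \eqref{eq:touch}, and $\LL^\alpha\rho_\sigma=a$ near the origin. The function $(w+h)_\sigma$ differs from $p_\sigma+a|y|^2/(2d)$ by an affine function, and it equals $h$ near the origin. So it is the reduced pressure of $\rho_\sigma$. Near $\supp\rho_\sigma$ it equals $w_\sigma+h$.

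Now $w$ is $C^1$ and vanishes near the origin, and $\nabla w=0$ on $\supp\rho$. It follows that
\[
\BB\big(\rho_\sigma,(w+h)_\sigma\big)\to\langle\rho,g\rangle\qquad\text{as }\sigma\to0 .
\]
By \eqref{eq:limit}, this quantity is below $-\beta$ if $R$ is large and $\sigma=\sigma(R)$ is small. Take $\rho_0=\rho_\sigma/a$. The viscous term does not contribute at the origin, since $\LL^\alpha\rho_0$ is constant nearby. By Lemma~\ref{lemma:rate}, the initial time derivative of $\LL^\alpha\rho$ at the origin is at least
\[
-\Big(1+\frac\alpha d\Big)+(d+\alpha)\,c_{d,\alpha}\,\frac\beta{a^2}.
\]
This tends to infinity with $R$, which proves the theorem.
\end{proof}

\appendix

\section{Dissipation against a Barenblatt profile}\label{app:D}

\begin{proof}[Proof of Lemma~\ref{lemma:D}]
The function $\Delta P$ has a minimum at the origin, so both $\Delta P$ and $\nabla\Delta P$ vanish there. By Taylor's formula,
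\[
P=H_2+H_3+P_4,
\]
where $H_l$ is a homogeneous harmonic polynomial of degree $l$, $P_4=O(|y|^4)$, and $\Delta P_4=\Delta P$.

We use the inversion $x=y/|y|^2$ and the Kelvin transform $\widetilde P(x)=|x|^{2-d}P(x/|x|^2)$. With $A=R^2-|y_0|^2$ we have
\[
\frac{R^2-|y-y_0|^2}{|y|^2}=A\big(|x-x_0|^2-r_0^2\big),\qquad x_0=-\frac{y_0}A,\quad r_0=\frac RA>|x_0| .
\]
Thus $\rho_*(y)=C_*|x|^{-\alpha}\Psi(x)$, where $C_*>0$ and $\Psi(x)=(|x-x_0|^2-r_0^2)_+^{\alpha/2}$. Furthermore,
\[
y\cdot\nabla P(y)=-|x|^{d-2}\big(x\cdot\nabla\widetilde P+(d-2)\widetilde P\big),\qquad|y|^{-m}dy=|x|^{\alpha+2-d}dx .
\]
All powers of $|x|$ cancel, and we obtain
\begin{equation}\label{eq:Kelvin}
\BB(\rho_*,P)=-C_*\lim_{L\to\infty}\int_{|x|<L}\Psi\,\big(x\cdot\nabla\widetilde P+(d-2)\widetilde P\big)\,dx .
\end{equation}

\subsection*{The harmonic terms}
Let $l=2$ or $l=3$. The function $\widetilde H_l$ is harmonic away from the origin and homogeneous of degree $2-d-l$. So the bracket in \eqref{eq:Kelvin} equals $-l\widetilde H_l$. The mean of $\widetilde H_l$ over the sphere $|x-x_0|=r$ is a radial harmonic function for $r>|x_0|$. It decays faster than $r^{2-d}$, so it vanishes. Hence $\int_{|x-x_0|<L}\Psi\widetilde H_l=0$.

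In polar coordinates $x=re$, the ball $|x-x_0|<L$ is given by $r<L+x_0\cdot e+O(L^{-1})$. Therefore
\[
\int_{|x|<L}\Psi\widetilde H_l\,dx=-L^{\alpha+1-l}\left(\int_{\Sph}H_l(e)\,x_0\cdot e\,de+O(L^{-1})\right)=O(L^{\alpha-l}),
\]
by the orthogonality of spherical harmonics. Since $\alpha<2$, we get $\BB(\rho_*,H_l)=0$.

\subsection*{The remainder}
Let $\Phi$ be the function of $r=|x-x_0|$ that solves $\Delta\Phi=\Psi$ and vanishes for $r\leq r_0$. Then $\Phi'(r)\geq0$. Put $G=x\cdot\nabla\Phi$. Since $x\cdot(x-x_0)\geq r(r-|x_0|)>0$ for $r\geq r_0$, we have $G\geq0$. Also $G$ is $C^1$, it vanishes for $r\leq r_0$, and
\[
\Delta G=x\cdot\nabla\Psi+2\Psi\in L^1_{loc}.
\]
At infinity $G=O(|x|^{\alpha+2})$ and $\widetilde P_4=O(|x|^{-d-2})$, and their gradients are smaller by a factor $|x|^{-1}$. We may thus integrate by parts in \eqref{eq:Kelvin}, with boundary terms $O(L^{\alpha-2})$:
\[
\BB(\rho_*,P_4)=C_*\int\widetilde P_4\,\big(x\cdot\nabla\Psi+2\Psi\big)\,dx=C_*\int\widetilde P_4\,\Delta G\,dx=C_*\int G\,\Delta\widetilde P_4\,dx .
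\]
Finally, $\Delta\widetilde P_4(x)=|x|^{-d-2}(\Delta P)(x/|x|^2)\geq0$ for $r\geq r_0$. Both assertions of the lemma follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~G.~Aronson and P.~B\'enilan, \emph{R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\RR^N$}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{288} (1979), A103--A105.

\bibitem{Bi} P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem{BIK} P.~Biler, C.~Imbert and G.~Karch, \emph{The nonlocal porous medium equation: Barenblatt profiles and other weak solutions}, Arch. Ration. Mech. Anal. \textbf{215} (2015), 497--529.

\bibitem{BKM} P.~Biler, G.~Karch and R.~Monneau, \emph{Nonlinear diffusion of dislocation density and self-similar solutions}, Comm. Math. Phys. \textbf{294} (2010), 145--168.

\bibitem{CSV} L.~Caffarelli, F.~Soria and J.~L.~V\'azquez, \emph{Regularity of solutions of the fractional porous medium flow}, J. Eur. Math. Soc. \textbf{15} (2013), 1701--1746.

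\bibitem{CV1} L.~Caffarelli and J.~L.~V\'azquez, \emph{Nonlinear porous medium flow with fractional potential pressure}, Arch. Ration. Mech. Anal. \textbf{202} (2011), 537--565.

\bibitem{CV2} L.~Caffarelli and J.~L.~V\'azquez, \emph{Asymptotic behaviour of a porous medium equation with fractional diffusion}, Discrete Contin. Dyn. Syst. \textbf{29} (2011), 1393--1404.

\bibitem{CV3} L.~Caffarelli and J.~L.~V\'azquez, \emph{Regularity of solutions of the fractional porous medium flow with exponent $1/2$}, St. Petersburg Math. J. \textbf{27} (2016), 437--460.

\bibitem{CHSV} J.~A.~Carrillo, Y.~Huang, M.~C.~Santos and J.~L.~V\'azquez, \emph{Exponential convergence towards stationary states for the 1D porous medium equation with fractional pressure}, J. Differential Equations \textbf{258} (2015), 736--763.

\bibitem{CC} A.~Castro and D.~C\'ordoba, \emph{Global existence, singularities and ill-posedness for a nonlocal flux}, Adv. Math. \textbf{219} (2008), 1916--1936.

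\bibitem{CJ} Y.-P.~Choi and I.-J.~Jeong, \emph{Classical solutions for fractional porous medium flow}, Nonlinear Anal. \textbf{210} (2021), 112393.

\bibitem{DKSV} M.~Dabkowski, A.~Kiselev, L.~Silvestre and V.~Vicol, \emph{Global well-posedness of slightly supercritical active scalar equations}, Anal. PDE \textbf{7} (2014), 43--72.

\bibitem{DKRT} T.~Do, A.~Kiselev, L.~Ryzhik and C.~Tan, \emph{Global regularity for the fractional Euler alignment system}, Arch. Ration. Mech. Anal. \textbf{228} (2018), 1--37.

\bibitem{E} S.~Eilertsen, \emph{On weighted positivity and the Wiener regularity of a boundary point for the fractional Laplacian}, Ark. Mat. \textbf{38} (2000), 53--75.

\bibitem{G} R.~K.~Getoor, \emph{First passage times for symmetric stable processes in space}, Trans. Amer. Math. Soc. \textbf{101} (1961), 75--90.

\bibitem{K} A.~Kiselev, \emph{Nonlocal maximum principles for active scalars}, Adv. Math. \textbf{227} (2011), 1806--1826.

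\bibitem{KNV} A.~Kiselev, F.~Nazarov and A.~Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. \textbf{167} (2007), 445--453.

\bibitem{L} N.~S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{LZ} F.~Lin and P.~Zhang, \emph{On the hydrodynamic limit of Ginzburg--Landau vortices}, Discrete Contin. Dyn. Syst. \textbf{6} (2000), 121--142.

\bibitem{Se} S.~Serfaty, \emph{Mean field limit for Coulomb-type flows}, with an appendix by M.~Duerinckx and S.~Serfaty, Duke Math. J. \textbf{169} (2020), 2887--2935.

\bibitem{SV} S.~Serfaty and J.~L.~V\'azquez, \emph{A mean field equation as limit of nonlinear diffusions with fractional Laplacian operators}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 1091--1120.

\bibitem{Si} L.~Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. \textbf{60} (2007), 67--112.

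\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{V} J.~L.~V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\bibitem{WZ} F.~Weber and R.~Zacher, \emph{Li--Yau inequalities for general non-local diffusion equations via reduction to the heat kernel}, Math. Ann. \textbf{385} (2023), 393--419.

\bibitem{Y} D.~Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
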